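\documentclass[12pt]{article}
\usepackage{latexsym,amssymb}
\usepackage[margin=2cm,nohead]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\def \proof {\noindent{\bf Proof}\quad}
\newcommand{\qed}{\hfill$\Box$\vspace{0.2cm}}

\title{\bf A simpler way to decompose complete bipartite graphs into short even-length cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Horsley showed that the obvious necessary conditions for decomposing a complete bipartite graph
into cycles of prescribed lengths are sufficient whenever no length exceeds the size of the smaller
part and the largest length is at most three times the next largest. We give a short,
self-contained proof of this theorem, including the case in which a perfect matching is removed.
The main step is an edge switch, set up so that all of its possible outcomes give the same cycle
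lengths.
\end{abstract}

\section{Introduction}

To decompose a graph into cycles is to partition its edge set into edge sets of cycles. Alspach
\cite{Al} asked which lists of lengths can occur when the graph is complete, and his question was
answered by Bryant, Horsley and Pettersson \cite{BrHoPe}. The same question can be asked of the
complete bipartite graph $K_{a,b}$, and of the graph $K_{a,a}-I$ that remains when a perfect
matching $I$ is deleted from $K_{a,a}$. For cycles of a single length, it was settled for $K_{a,b}$
by Sotteau \cite{So}, and for $K_{a,a}-I$ by Archdeacon et al.\ \cite{ArEtAl} and Ma, Pu and Shen
\cite{MaPuSh}. Mixtures of the lengths $4$, $6$ and $8$ were treated by Chou, Fu and Huang
\cite{ChFuHu}. Our subject is the following result, which is the main theorem of \cite{Ho}.

\begin{theorem}[Horsley]\label{Main}
Let $a$ and $b$ be positive integers. Let $G$ be either $K_{a,b}$ with $a$ and $b$ even, or
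$K_{a,b}-I$ with $a=b$ odd. Suppose that the even integers $m_1,\ldots,m_t$ have sum $|E(G)|$ and
satisfy
$$4\leq m_1\leq \cdots \leq m_t \leq \min(a,b,3m_{t-1}).$$
Then $G$ decomposes into $t$ cycles whose lengths are $m_1,\ldots,m_t$.
\end{theorem}

The proof in \cite{Ho}, which builds on work of Bryant and Horsley \cite{BrHoLong,BrHoBigN}, starts
from the decompositions into $4$-cycles and $6$-cycles found in \cite{ChFuHu} and merges cycles by
switching edges. Its central task is to turn a chain of cycles into two cycles of given lengths.
The switch used for this has three possible outcomes, one of which is a failure. Recovering from
that failure takes an iteration through chains of two cycles, followed by a simultaneous induction
over longer chains and rings of cycles \cite[Lemmas 2.3, 2.4 and 3.1]{Ho}. The later extensions to
multigraphs \cite{AsChHa} and to complete graphs with a hole \cite{HoHo} use the same machinery.

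We keep the plan of merging cycles but dispense with this machinery. The new observation is that,
if the switch is made halfway around the first cycle of the chain, then \emph{all three} outcomes
give two cycles of the required lengths (Lemma \ref{OneSwitch}). This choice is available whenever
the ratio of those lengths is less than $3$, and one further paragraph deals with ratio exactly
$3$. We also prove the switching lemma and construct the starting decompositions directly, so the
only outside result we use is Euler's theorem on trails.

\section{Preliminary Results}\label{Prelim}

This section supplies two known operations, switching and splitting, in the form in which Section
\ref{Merging} uses them.

Throughout, $a$ and $b$ are as in Theorem \ref{Main}, and we assume that $a\leq b$. A $k$-cycle or
$k$-path has $k$ edges. We list the vertices of a cycle in round brackets and those of a path in
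square brackets. Given a list $M$ of integers, an \emph{$M$-leave} is a spanning subgraph $L$ of
$K_{a,b}$ such that the edges outside $L$ can be partitioned into cycles whose lengths are the
entries of $M$ and, if $a$ is odd, one perfect matching. All $M$-leaves have the same number of
edges, and all their degrees are even. We ignore isolated vertices when we describe a leave or
count its components.

Let $u$ and $v$ be distinct vertices in the same part of $K_{a,b}$. To \emph{flip} an edge $uw$ is
to replace it with $vw$, and to flip $vw$ is to replace it with $uw$. The following lemma is a
version of \cite[Lemma 2.1]{Ho}, and its method comes from \cite{BrHoLong,BrHoMa}.

\begin{lemma}\label{Switch}
Let $L$ be an $M$-leave, let $u$ and $v$ be distinct vertices in the same part, and let $e$ be an
edge of $L$ at $u$. Then $L$ has an edge $f\neq e$ at $u$ or $v$ such that flipping $e$ and $f$
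turns $L$ into an $M$-leave.
\end{lemma}

\proof Fix a partition of the edges outside $L$ as in the definition of an $M$-leave. Cut each of
its cycles that meets $\{u,v\}$ at its vertices in $\{u,v\}$. The cycle becomes either one closed
segment or two segments from $u$ to $v$, and every segment has at least two edges.

Form an auxiliary multigraph whose nodes are the edges of $K_{a,b}$ at $u$ or $v$. Put a red link
between $uw$ and $vw$ for each $w$ in the other part. Put a blue link between the first and last
edges of each segment, and between the two edges of the perfect matching at $u$ and $v$ if $a$ is
odd. Every node is on one red link. A node is on one blue link if it is outside $L$, and on none if
it is in $L$. Hence the component containing $e$ is a path from $e$ to some $f\neq e$, and $e$ and
$f$ are its only nodes in $L$.

Flip every node of this component. The component is closed under red links, so this permutes the
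edges of $K_{a,b}$. It is also closed under blue links, so each segment, and likewise the matching,
is either unchanged or replaced by its image under the transposition $(u\,v)$. Thus each cycle
remains a cycle of the same length, and the matching remains a perfect matching. \qed

We call this operation a \emph{$(u,v)$-switch on $e$}, and we call $f$ the \emph{partner} of $e$.
We are free to choose $e$, but must allow for every possible partner.

Call a leave \emph{flat} if one vertex has degree $4$ and all others have degree at most $2$. A
flat leave is the union of $s\geq 2$ cycles, of which two share a single vertex and which are
otherwise vertex-disjoint. It therefore has $s-1$ components. We obtain flat leaves as in
\cite[Lemmas 3.4 and 3.5]{Ho}.

\begin{lemma}\label{Split}
Let $L$ be an $M$-leave with at most $2a$ edges, and let $u$ have degree at least $4$ in $L$. Then
some $M$-leave is obtained from $L$ by moving two of the edges at $u$ from $u$ to an isolated
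vertex.
\end{lemma}

\proof The part containing $u$ has at least $a$ vertices, and their degrees are even and sum to at
most $2a$. Since $u$ has degree at least $4$, some vertex $v$ in this part is isolated. Perform a
$(u,v)$-switch on any edge of $L$ at $u$. Its partner must also be at $u$. \qed

We call this \emph{splitting} $u$. A split adds at most one component, and adds none unless $u$ is
a cut vertex. It also lowers $\sum_w\max(\deg(w)-2,0)$ by exactly $2$, so repeated splitting turns
any leave satisfying the hypotheses of Lemma \ref{Split} into a flat one.

\section{Merging Cycles}\label{Merging}

The aim of this section is Lemma \ref{TwoCycles}, which turns a small leave into two cycles of
prescribed lengths. It rests on the next lemma, whose point is that (i) and (ii) give $R$ the same
length when $p_1=k_1$. The first step of the proof follows the idea of \cite[Lemma 3.2]{Ho}, and
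the first two rows of the table are the outcomes considered in \cite[Lemma 2.2]{Ho}.

\begin{lemma}\label{OneSwitch}
Suppose that a flat $M$-leave consists of cycles $C_1,\ldots,C_s$ of lengths $2k_1,\ldots,2k_s$,
where $C_1$ and $C_2$ share a vertex. Let $p_1,\ldots,p_s$ be integers with $1\leq p_i\leq k_i$
whose sum $m$ is even. Then some $M$-leave is the edge-disjoint union of two cycles $R$ and $S$
such that
\begin{itemize}
\item[(i)] $R$ has length $m$; or
\item[(ii)] $R$ has length $m+2(k_1-p_1)$, and $1\leq |V(R)\cap V(S)|\leq s-1$.
\end{itemize}
\end{lemma}

\proof Let $z$ be the common vertex of $C_1$ and $C_2$. For $i=2,\ldots,s$ in turn, we construct an
$M$-leave that is the edge-disjoint union of the cycles $C_1,C_{i+1},\ldots,C_s$ and two paths $P$
and $Q$ from $z$ to a common end $y$, such that
\begin{itemize}
\item $z$ is the only vertex of $P\cup Q$ on any of these cycles;
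\item $P$ has length $p_2+\cdots+p_i$; and
\item $P$ and $Q$ share at most $i-2$ internal vertices.
\end{itemize}
For $i=2$, take $P$ and $Q$ to be suitable arcs of $C_2$. To pass from $i-1$ to $i$, choose a
vertex $v$ of $C_i$ in the same part as $y$, and perform a $(y,v)$-switch on the last edge of $P$.
Now $P$ ends at $v$. If the partner is the last edge of $Q$, then $Q$ also ends at $v$ and $C_i$ is
unchanged. Otherwise the partner is in $C_i$, so $Q$ still ends at $y$ and $C_i$ has become a path
from $v$ to $y$. In both cases the $2k_i$ edges from $C_i$ form a trail from the end of $P$ to the
end of $Q$. Extend $P$ along the first $p_i$ edges of this trail, and extend $Q$ backwards along
the rest. The extended paths have a common end, and only $v$ can be a new common internal vertex.
This completes the construction.

The leave is now $C_1\cup P\cup Q$. Divide $C_1$ into two paths $A$ and $B$ from $z$ to a vertex
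$x$, of lengths $p_1$ and $2k_1-p_1$ respectively. The path $A\cup P$ has even length $m$, so $x$
and $y$ are in the same part. Perform a $(y,x)$-switch on the last edge of $P$. The partner is the
last edge of $Q$, $B$ or $A$. Let a prime indicate that the last edge of a path has been flipped,
so that $P'$ and $Q'$ end at $x$, while $A'$ and $B'$ end at $y$. The new leave is the
edge-disjoint union of the graphs $R$ and $S$ below.
$$
\begin{array}{c|c|c|c}
\mbox{partner in} & R & S & \mbox{length of } R\\ \hline
Q & A\cup P' & B\cup Q' & m\\
B & A\cup P' & B'\cup Q & m\\
A & B\cup P' & A'\cup Q & m+2(k_1-p_1)
\end{array}
$$
Each of these graphs consists of two internally disjoint paths with the same ends, and so is a
cycle. In the last row, the vertices shared by $R$ and $S$ are $z$ and the at most $s-2$ common
internal vertices of $P$ and $Q$. \qed

\begin{lemma}\label{TwoCycles}
Let $m$ and $m'$ be even integers with $4\leq m\leq m'\leq 3m$ and $m+m'\leq 2a$. If some $M$-leave
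has $m+m'$ edges and a vertex of degree at least $4$, then some $M$-leave is the edge-disjoint
union of an $m$-cycle and an $m'$-cycle.
\end{lemma}

\proof Splitting shows that a flat $M$-leave exists. In the notation of Lemma \ref{OneSwitch}, with
$k_1\leq k_2$, choose one for which $s$ is least and, subject to this, $k_1$ is least. Since every
$k_i$ is at least $2$,
\begin{equation}\label{Count}
2k_1+2(s-2)\leq k_1+\cdots+k_s=\frac{m+m'}{2}\leq 2m.
\end{equation}
Thus $k_1+s-2\leq m$.

{\bf Case 1.} Suppose that $k_1+s-2<m$. Then $k_1+(s-1)\leq m\leq k_1+\cdots+k_s$, so we can write
$m=p_1+\cdots+p_s$ with $p_1=k_1$ and $1\leq p_i\leq k_i$ for all $i$. Lemma \ref{OneSwitch} gives
the result.

{\bf Case 2.} Suppose that $k_1+s-2=m$. Then equality holds throughout (\ref{Count}), so $m'=3m$.
Apply Lemma \ref{OneSwitch} with $p_1=k_1-1$ and $p_2=\cdots=p_s=1$. It suffices to exclude outcome
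(ii), in which $R$ has length $m+2$ and shares $r$ vertices with $S$, where $1\leq r\leq s-1$. If
$r=1$, then $R\cup S$ is a flat leave with two cycles. Hence $s=2$ and $2k_1=2m>m+2$, contrary to
the choice of $k_1$. If $r\geq 2$, then $R\cup S$ is connected and has no cut vertex. It becomes
flat after $r-1$ splits, the first of which adds no component. The resulting leave has at most
$r-1$ components and hence at most $r$ cycles, contrary to the choice of $s$. \qed

\section{Decompositions into Short Cycles}

We now construct the starting decompositions and then deduce Theorem \ref{Main}. Lemma \ref{Base} is
due to Chou, Fu and Huang \cite{ChFuHu}. We derive it from an elementary fact about $3$-paths.

Label the parts of $K_{n,n}$ as $\{x_i:i\in\mathbb{Z}_n\}$ and $\{y_i:i\in\mathbb{Z}_n\}$, and let
$F_d$ be the perfect matching $\{x_iy_{i+d}:i\in\mathbb{Z}_n\}$.

\begin{lemma}\label{Paths}
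Let $n,r\geq 2$, and let $H$ be $K_{n,r}$ or $K_{n,n}-F_0$. Then $H$ contains
$\lfloor |E(H)|/3\rfloor$ edge-disjoint $3$-paths.
\end{lemma}

\proof In a bipartite graph every trail of length $3$ is a path. So it suffices to delete $3$-paths
from $H$ until the remaining edges, if there are any, form a trail.

For $n\geq 3$, the paths $[y_{i+1},x_i,y_{i+2},x_{i-1}]$ with $i\in\mathbb{Z}_n$ decompose
$F_1\cup F_2\cup F_3$. In particular $K_{3,3}$ decomposes into $3$-paths. So does $K_{3,2}$, which
has an Euler trail, and hence so does $K_{3,j}$ for every $j\geq 2$. For $H=K_{n,r}$ we may
therefore delete three vertices from each part of odd size in turn. What remains is a complete
bipartite graph with parts of even size, whose edges form a trail.

Now let $H=K_{n,n}-F_0$. The case $n=2$ is trivial. For $n\geq 3$, delete $F_1\cup F_2\cup F_3$ if
$n$ is even, and delete nothing if $n$ is odd. An even number of consecutive matchings $F_d$
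remain. Their edges form a trail, because all degrees are even and two consecutive matchings form a
Hamilton cycle. \qed

\begin{lemma}\label{Base}
Let $G$ be as in Theorem \ref{Main}, with $a\geq 4$. If $p$ and $q$ are non-negative integers with
$4p+6q=|E(G)|$, then $G$ decomposes into $p$ cycles of length $4$ and $q$ cycles of length $6$.
\end{lemma}

\proof The \emph{double} of a graph is formed by replacing each vertex $v$ with two vertices $v$
and $v'$, and each edge $uv$ with the $4$-cycle $(u,v,u',v')$. The double of a $3$-path $[w,x,y,z]$
also decomposes into the two $6$-cycles
$$(w,x,y,z,y',x')\quad\mbox{and}\quad(w',x,y',z',y,x')$$
(this is an instance of a lemma of H\"aggkvist \cite{Ha}). So, if $H$ is as in Lemma \ref{Paths}
and $c$ is an even integer with $0\leq 6c\leq 4|E(H)|$, then the double of $H$ decomposes into
$4$-cycles and exactly $c$ cycles of length $6$. If $a$ and $b$ are even, then $G$ is the double of
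$K_{a/2,b/2}$ and $q$ is even, so we are done.

Now let $a=b=2n+1$. Add vertices $x_\infty$ and $y_\infty$ to the double of $K_{n,n}-F_0$, together
with the $n$ cycles
$$D_i=(x_\infty,y_i,x'_i,y_\infty,x_i,y'_i),\qquad i\in\mathbb{Z}_n.$$
The result is a copy of $G$. Since $4p+6q=4n(n-1)+6n$, the difference $q-n$ is even. If $q\geq n$,
keep all the cycles $D_i$ and decompose the double with $c=q-n$.

If $q<n$, begin with the cycles $D_i$ and the $4$-cycles that are doubles of edges, and choose
$(n-q)/2$ disjoint pairs $\{i,j\}$ from $\mathbb{Z}_n$. For each pair, $D_i$, $D_j$ and the doubles
of $x_iy_j$ and $x_jy_i$ together form a copy of $K_{5,5}-F_0$. Replace these four cycles with five
$4$-cycles. This is possible because the cycles $(x_{h+1},y_{h+2},x_{h+4},y_{h+3})$ with
$h\in\mathbb{Z}_5$ decompose $K_{5,5}-F_0$. Exactly $q$ cycles of length $6$ remain. \qed

The concluding induction is the one used in \cite{Ho}.

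\vspace{0.2cm}
\noindent{\bf Proof of Theorem \ref{Main}}\quad Fix $G$ and use downward induction on $t$, noting
that $t\leq |E(G)|/4$. The hypotheses give $a\geq 4$. If $m_t\leq 6$, then Lemma \ref{Base}
applies, so suppose that $m_t\geq 8$.

Once sorted, the longer list $m_1,\ldots,m_{t-1},m_t-4,4$ satisfies the hypotheses of the theorem.
Indeed, its largest entry is either $m_t-4$, which is less than $3m_{t-1}$, or $m_{t-1}$, which is
at most $m_t\leq 3(m_t-4)$. By induction, $G$ decomposes into cycles of these lengths. Let $C$, $D$
and $T$ be three of the cycles, of lengths $m_t-4$, $4$ and $m_{t-1}$ respectively. Then
$C\cup D\cup T$ is an $M$-leave for the list $M=m_1,\ldots,m_{t-2}$, and it has
$m_{t-1}+m_t\leq 2a$ edges. The isomorphism type of $K_{a,a}-I$ does not depend on $I$, so it
suffices to find an $M$-leave that decomposes into an $m_{t-1}$-cycle and an $m_t$-cycle.

If two of $C$, $D$ and $T$ share a vertex, then Lemma \ref{TwoCycles}, with $m=m_{t-1}$ and
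$m'=m_t$, provides such a leave. Otherwise, choose $u\in V(C)$ and $v\in V(D)$ in the same part,
and perform a $(u,v)$-switch on an edge of $C$ at $u$. If the partner is in $D$, then $C$ and $D$
become a single $m_t$-cycle while $T$ is unchanged, as required. If the partner is in $C$, then $v$
acquires degree $4$, and Lemma \ref{TwoCycles} again applies. \qed

\end{document}
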